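# PROPAGATING PHASE BOUNDARIES IN THREE DIMENSIONS: GLOBAL EXISTENCE AND A SHARP STABILITY CRITERION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider elastodynamics in $d\ge3$ space dimensions for a material with two linearly elastic, possibly anisotropic, phases. The phases meet along a sharp interface governed by a kinetic relation. We prove that a subsonic planar phase boundary, of any strength and speed, is nonlinearly stable for all times under perturbations that are small in a Sobolev space. Two conditions are required: the second variation of the energy in the frame of the boundary is positive, and the interface carries no undamped wave. When one phase is stiffer than the other, the second condition holds automatically and the first is sharp. No viscosity, surface energy or dispersive decay is used. The proof rests on an estimate for the curved interface which is uniform in time.

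## 0. INTRODUCTION

We study the equations of elastodynamics
$$
\partial_t^2U-\operatorname{div}DW(\nabla U)=0,\qquad x\in\mathbb R^d,\quad U(t,x)\in\mathbb R^m, \tag{0.1}
$$
where the stored energy $W$ is not convex and has two stable regions, the phases. A phase boundary is a surface across which $\nabla U$ jumps from one phase to the other. The physical case is $m=d=3$. For $m=d=1$, (0.1) is the hyperbolic-elliptic system of an elastic bar.

The conservation laws and the entropy inequality do not determine the motion of a subsonic phase boundary; see Kim-Koh [13] for the lack of uniqueness of weak solutions. Abeyaratne-Knowles [1], [2] and Truskinovsky [20] close the system by a *kinetic relation* between the speed of the boundary and its driving force. Such a relation can be computed from a finer model, as in [21]. LeFloch [16] formulated the resulting Cauchy problem in one dimension. For a stress which is linear in each phase, he proved that a small perturbation of a propagating phase boundary generates a solution for all times. Continuous dependence was studied by Colombo-Corli [5].

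An actual phase boundary is a surface, and it may wrinkle. Its static stability was analyzed by Grinfeld [11]. Linearized dynamics were treated by Fried [9] for anti-plane shear, by Benzoni-Gavage [3] for fluids, and by Freistühler-Plaza [8] for general elastic materials. Under the uniform stability condition, Majda's theory of shock fronts [17], extended to undercompressive fronts by Coulombel [6], yields curved boundaries on a *finite* time interval. To our knowledge, it has not been known whether such a boundary persists for all times. Global results for other multidimensional fronts, such as that of Ginsberg-Rodnianski [10], rely on the decay of localized waves.

We answer this question for linear phases, which is the setting of [16]. Some restriction on the phases is needed for global smooth solutions, since genuinely nonlinear elastic waves break in finite time (John [12]). Suppose that the kinetic relation has positive slope and that, as in [16], one phase is stiffer than the other. Then the following holds at every subsonic speed and for arbitrary anisotropy (Theorem 4.2).

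- If the second variation of the energy in the moving frame is positive, every small smooth perturbation generates a unique global solution. The boundary converges uniformly to the original moving plane.
- If the second variation takes a negative value, the linearized problem is ill-posed in the sense of Hadamard.

The ordering of the phases may be replaced by a condition on normal modes (Theorem 4.1). For isotropic phases, this shows that Majda's uniform stability condition implies *global* nonlinear stability.

The difficulty is as follows. The usual proof flattens the interface and applies a Kreiss symmetrizer [14]. This creates errors in the bulk which are controlled only if the curvature of the interface is integrable in time, whereas the natural estimate makes it square integrable. Nor is the curved problem a simple perturbation of the flat one, since a wave emitted almost tangentially may meet the interface again much later. We therefore split the symmetrizer in two parts.

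Propagating and glancing waves are controlled by the energy of $q(\partial)U$, for finitely many polynomials $q$. These energies are exactly conserved in each phase, so all errors lie on the interface. Exponentially growing modes, which such identities cannot exclude, are removed by duality with a boundary layer. For that step square integrability of the curvature is enough.

Energy integrals for differentiated systems go back to Blokhin; see Trakhinin [19]. The trace estimate for the Dirichlet problem follows Lasiecka-Lions-Triggiani [15]. Rellich identities with ordered moduli were used for static problems by Escauriaza-Seo [7].

Section 1 formulates the problem. Section 2 analyzes normal modes and constructs the polynomials. Section 3 proves the estimate for a curved interface, and Section 4 the existence theorem.

## 1. MATHEMATICAL FORMULATION OF THE PROBLEM

The phases are described by two quadratic polynomials $W_\pm$ on the space of $m\times d$ matrices. The stresses are $S_\pm=DW_\pm$ and the constant moduli are $K_\pm=D^2W_\pm$. Write $x=(x',x_d)$. The phase $\pm$ occupies the region $\pm(x_d-\chi(t,x'))>0$, where
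$$
\partial_t^2U=\operatorname{div}S_\pm(\nabla U). \tag{1.1}
$$
We denote by $[\,\cdot\,]$ the jump ($+$ minus $-$), by $\langle\,\cdot\,\rangle$ the mean of the two traces, and we set $n=(-\nabla\chi,1)$. On the interface we impose continuity, balance of momentum and the kinetic relation:
$$
[U]=0, \tag{1.2a}
$$
$$
[S]n+\partial_t\chi\,[\partial_tU]=0, \tag{1.2b}
$$
$$
f:=[W]-\langle S\rangle:[\nabla U]=\phi\big(\partial_t\chi/|n|\big). \tag{1.2c}
$$
Here $f$ is the driving force. Its product with the normal speed is the dissipation rate.

We fix a *planar phase boundary*, that is, a solution with $\chi=Vt$ and $U=U^*_\pm$ affine on each side. For some vector $a\neq0$ one has
$$
[\nabla U^*]=a\otimes e_d,\qquad[\partial_tU^*]=-Va,\qquad[S^*]e_d=V^2a. \tag{1.3}
$$
We put $B(\xi)=[S^*](\xi,0)\in\mathbb R^m$ for $\xi\in\mathbb R^{d-1}$. Throughout the paper the boundary is *subsonic*,
$$
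K_\pm(b\otimes k):(b\otimes k)>V^2k_d^2|b|^2\qquad\text{for all } b\ne0,\ k\ne0, \tag{1.4}
$$
and $\phi$ is smooth near $V$, with
$$
\beta:=\phi'(V)>0. \tag{1.5}
$$

We work in the moving frame, with $y=x_d-Vt$ and $z=(t,x')\in\mathbb R^d$. The unknowns are $u_\pm=U-U^*_\pm$ and $h=\chi-Vt$. The symbol $\partial$ denotes the gradient in all variables, time included. The interface is $\Sigma=\{y=h(z)\}$, its sides are $\Omega_\pm$, and $w^\Sigma(z)=w(z,h(z))$. The index $\pm$ is often omitted. Equation (1.1) becomes
$$
Pu:=(\partial_t-V\partial_y)^2u-\operatorname{div}(K\nabla u)=0. \tag{1.6}
$$

A value of $\partial u$ is written $w=(w_t,w_1,\dots,w_{d-1},w_y)$, with entries in $\mathbb C^m$. The first $d$ entries form $w_z$ and the last $d$ form $w_x$. Products are bilinear. Define
$$
\begin{aligned}
p(w)&=(Kw_x)e_d+V(w_t-Vw_y),\\
L(w)&=\tfrac12\big(Kw_x:\bar w_x-|w_t-Vw_y|^2\big),\\
E(w)&=\tfrac12\big(|w_t|^2+Kw_x:\bar w_x-V^2|w_y|^2\big),\\
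Q_\pm(w)&=\mp\operatorname{Re}\,p\cdot\bar w_t,\\
R(w)&=\operatorname{Re}\,p\cdot\bar w_y-L(w)=\tfrac12Aw_y\cdot\bar w_y-L(w_z,0).
\end{aligned}\tag{1.7}
$$
The matrix $A$, given by $Ab=(K(b\otimes e_d))e_d-V^2b$, is positive definite by (1.4). If $Pu=F$, multiplication by $\partial_t\bar u$ and by $\partial_y\bar u$ gives
$$
\partial_tE\pm\partial_yQ_\pm+\operatorname{div}_{x'}(\cdots)=\operatorname{Re}F\cdot\partial_t\bar u, \tag{1.8a}
$$
$$
\partial_yR+\operatorname{div}_z(\cdots)=-\operatorname{Re}F\cdot\partial_y\bar u, \tag{1.8b}
$$
where the dots stand for Hermitian forms in $\partial u$. Thus $Q_\pm$ is the flux of energy from the interface into $\Omega_\pm$.

Condition (1.2a) says that $u_\pm^\Sigma=g\mp ah/2$ for some function $g$. We set $\psi=(g,h)$. The remaining conditions state that the vector $\big(-[S]n-\partial_t\chi[\partial_tU],\ \phi-f\big)$ vanishes. By (1.3), its linear part is
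$$
\mathcal B=\Big(-[p]+\big(B(\nabla_{x'})+Va\,\partial_t\big)h,\quad a\cdot\langle p\rangle-\big(B(\nabla_{x'})+Va\,\partial_t\big)\cdot g+\beta\,\partial_th\Big). \tag{1.9}
$$

We now define the *second variation* at the wave vector $\xi$. For $h\in\mathbb C$ and profiles $v_\pm\in H^1(\mathbb R_\pm)$ with $v_\pm(0)=g\mp ah/2$, put $w_x=(iv\otimes\xi,v')$ and
$$
\mathcal E_\xi(v,h)=\frac12\sum_\pm\int_{\mathbb R_\pm}\big(K_\pm w_x:\bar w_x-V^2|v'|^2\big)\,dy-\operatorname{Re}\big(i\bar h\,B(\xi)\cdot g\big). \tag{1.10}
$$
Our main assumption is that
$$
\mathcal E_\xi\ \text{ is positive definite for every }\xi\neq0. \tag{1.11}
$$
For $V=0$ this is the classical condition of static stability of the interface [11].

We say that the phases are *ordered* if
$$
K_+-K_-\ \text{ is semi-definite, and its kernel lies in the kernels of }K_+\text{ and }K_-. \tag{1.12}
$$

**Remark 1.1.** 1) In linear elasticity, (1.12) holds when one phase is strictly stiffer than the other on symmetric strains. For $m=d=1$ it is the assumption $k_3<k_1$ of [16].

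2) Only the values of $W_\pm$ near $\nabla U^*_\pm$ matter. The results thus apply to (0.1) for any $W$ which is quadratic near these two matrices.

## 2. NORMAL MODES AND THE STABILITY CRITERION

If $Pu=0$, the gradient $w=\partial u$ satisfies (1.6) and the relations $\partial_yw_j=\partial_jw_y$. Since $A$ is invertible, these form a system
$$
\partial_yw=G(\partial_z)w, \tag{2.1}
$$
where $G(\zeta)=\sum G_j\zeta_j$ has constant real coefficients.

A *mode* is a solution $u=e^{i\zeta\cdot z}v(y)$ with $\zeta=(\omega,\xi)\ne0$, $\xi$ real, and $\lambda=i\omega$ satisfying $\operatorname{Re}\lambda\ge0$. We identify it with its Cauchy data $w=(i\zeta\,v(0),v'(0))$. These data form a space $\mathcal C(\zeta)$ of dimension $2m$, on which $-i\partial_y$ acts as $G(\zeta)$. The eigenvalues of this action are the roots $\kappa$ of $\det P(\zeta,\kappa)$, where
$$
P(\zeta,\kappa)=\Gamma(\xi,\kappa)-(\omega-V\kappa)^2
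$$
and $\Gamma$ is the acoustic tensor of $K$. We denote by $\mathcal D(\zeta)$ the space of pairs $w=(w_+,w_-)$ of modes such that $[v(0)]$ is a multiple of $a$. On this space $\psi$ and $\mathcal B$ are linear functions of $w$.

No root is real if $\operatorname{Re}\lambda>0$, nor, by (1.4), if $\lambda=0$. In these cases $m$ roots lie in each half-plane. A mode which decays in $\mathbb R_\pm$ satisfies
$$
Q_\pm(w)=2\operatorname{Re}\lambda\int_{\mathbb R_\pm}E\,dy,\qquad \int_{\mathbb R_\pm}E\,dy\ge c\int_{\mathbb R_\pm}|\partial u|^2dy-C|\xi|\,|v(0)|^2, \tag{2.2}
$$
where the integrands are taken at $z=0$. The identity comes from (1.8a). The inequality follows by extending $v$ to the whole line as $v(0)e^{-|\xi||y|}$ and using (1.4); it is obvious for $\xi=0$.

A decaying mode is therefore determined by $v(0)$. (For $\lambda=0$, multiply the equation by $\bar v$.) Hence on decaying pairs $\mathcal B=\Delta(\lambda,\xi)\psi$, where $\Delta$ is a square matrix of order $m+1$, holomorphic in $\operatorname{Re}\lambda>0$ and continuous at $\lambda=0$.

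A direct computation from (1.9) gives, for every $w\in\mathcal D(\zeta)$,
$$
\operatorname{Re}\,\mathcal B\cdot\overline{\lambda\psi}=Q_+(w_+)+Q_-(w_-)+\beta|\lambda h|^2-2\operatorname{Re}\lambda\,\operatorname{Re}\big(i\bar hB(\xi)\cdot g\big). \tag{2.3}
$$
The terms containing $Va$ have cancelled. For decaying pairs we obtain
$$
\operatorname{Re}\,\Delta(\lambda,\xi)\psi\cdot\overline{\lambda\psi}=\operatorname{Re}\lambda\,\big(|\lambda|^2\|v\|_{L^2}^2+2\mathcal E_\xi(v,h)\big)+\beta|\lambda h|^2. \tag{2.4}
$$
When $\lambda=0$, the decaying pair minimizes $\mathcal E_\xi$ among profiles with the same $\psi$. An integration by parts gives
$$
\Delta(0,\xi)\psi\cdot\bar\psi=2\mathcal E_\xi(v,h). \tag{2.5}
$$
So $\Delta(0,\xi)$ is Hermitian, and (1.11) means that it is positive definite.

For real $\zeta$ we need a radiation condition which makes sense for every anisotropic material. A finite family $(w^i)$ in $\mathcal C(\zeta)$ is called *outgoing* into $\mathbb R_\pm$ if its profiles grow at most polynomially in $\mathbb R_\pm$ and
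$$
\sum_iQ_\pm\big(q(G(\zeta))w^i\big)\ge0\qquad\text{for every real polynomial }q. \tag{2.6}
$$
A family of pairs is outgoing if it is so on both sides. Our second assumption is:
$$
\text{for real }\zeta\text{ with }\omega\neq0,\text{ every outgoing family in }\mathcal D(\zeta)\text{ on which }\mathcal B=0\text{ is zero.} \tag{2.7}
$$
By (2.3), a family violating (2.7) has $h=0$ and carries no energy away. It is an undamped interface wave.

**Lemma 2.1.** *Let $\zeta\neq0$ be real.*

1) *A limit of decaying modes with frequencies $\zeta_n\to\zeta$, $\operatorname{Re}\lambda_n>0$, is outgoing.*

2) *If $\omega\ne0$ and an outgoing family satisfies $\sum Q(w^i)=0$, then $\sum R(w^i)=0$. In particular, an outgoing family with all $v^i(0)=0$ is zero.*

**Proof.** 1) The spectral projector onto the exponentially growing modes at $\zeta$ extends continuously to nearby frequencies, where it annihilates decaying modes. So it annihilates the limit. If $w_n$ decays, so does $q(G(\zeta_n))w_n$, and (2.2) gives (2.6) in the limit.

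2) Take $q=1+c\kappa$ with $c$ small and of either sign. The polarized form then satisfies $\sum\operatorname{Re}Q(Gw^i,w^i)=0$. Using the equation to eliminate $\partial_yp$, one finds $\operatorname{Re}Q_\pm(Gw,w)=\mp\omega R(w)$. Finally, if $v(0)=0$, then $Q=0$ and $R=\frac12Av'(0)\cdot\overline{v'(0)}$. $\square$

We now convert our assumptions into an inequality. A *growing projector* for the side $\pm$ is a function
$$
\Pi(\zeta)=\frac1{2\pi i}\oint_\gamma(\kappa-G_\pm(\zeta))^{-1}d\kappa
$$
defined on an open cap of the unit sphere. Here $\gamma$ is a contour in $\{\pm\operatorname{Im}\kappa<0\}$ which stays at a positive distance from the spectrum. We set $\Pi=0$ outside the cap and extend it by homogeneity of degree zero. For use in a continuity argument, put
$$
\mathcal B^\theta=(1-\theta)\mathcal B+\theta(i\omega+|\xi|)\psi,\qquad0\le\theta\le1.
$$

**Lemma 2.2.** *Assume (1.11) and (2.7). There is an integer $k_0$ with the following property. For each $\theta$ there are finitely many real homogeneous polynomials $q_{\pm,j}(\zeta,\kappa)$ of degree $k_0$, and finitely many growing projectors $\Pi_{\pm,l}$, such that*
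$$
|w|^2\le C|\mathcal B^\theta w|^2+C\sum_{\pm,l}|\Pi_{\pm,l}(\zeta)w_\pm|^2-\sum_{\pm,j}Q_\pm\big(q_{\pm,j}(\zeta,G_\pm(\zeta))w_\pm\big) \tag{2.8}
$$
*for all real $\zeta$ with $|\zeta|=1$ and all $w\in\mathcal D(\zeta)$. Finitely many such choices serve for all $\theta$.*

**Proof.** We first check that an outgoing family on which $\mathcal B^\theta=0$ is zero. If $\omega=0$ its members decay, and (2.5) gives $2(1-\theta)\mathcal E_\xi+\theta|\xi||\psi|^2=0$. Hence $\psi=0$ and $w=0$. If $\omega\neq0$ and $\theta=0$, the claim is (2.7). If $\omega\ne0$ and $\theta>0$, then (2.3) yields
$$
(1-\theta)\sum_i\big(Q_+(w^i_+)+Q_-(w^i_-)+\beta\omega^2|h^i|^2\big)+\theta\omega^2\sum_i|\psi^i|^2=0.
$$
So all $\psi^i$ vanish, and Lemma 2.1 applies.

Next fix $\theta$ and a unit vector $\zeta_0$. Let $\Pi_\pm$ project onto all the growing modes at $\zeta_0$. Consider the convex cone of Hermitian forms on $\mathcal D(\zeta_0)$ generated by
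$$
|\mathcal B^\theta w|^2,\qquad|\Pi_\pm w_\pm|^2,\qquad-Q_\pm\big(q(G_\pm(\zeta_0))w_\pm\big),
$$
with $q$ any real polynomial. Suppose that it contains no positive definite form. By the Hahn-Banach theorem, some nonzero functional $H\mapsto\sum_iH(w^i)$ is non-positive on the cone. Then $(w^i)$ is outgoing and annihilated by $\mathcal B^\theta$, which is impossible.

So the cone contains a form larger than $3|w|^2$. With the same polynomials and contours, this form exceeds $2|w|^2$ for $\zeta$ in a small cap $O$ around $\zeta_0$. Since $G$ is real and odd, complex conjugation gives the same inequality on $-O$, with $q(-\kappa)$ in place of $q(\kappa)$.

Cover the sphere by finitely many sets $O_l\cup(-O_l)$. Choose continuous functions $\rho_l$, supported in $O_l$, with $\sum(\rho_l(\zeta)^2+\rho_l(-\zeta)^2)=1$. Summing the local inequalities gives (2.8), with $2|w|^2$ on the left and with multipliers of the form
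$$
\rho_l(\zeta)q(\kappa)+\rho_l(-\zeta)q(-\kappa).
$$
The coefficient of $\kappa^r$ in such a multiplier has the parity of $r$ as a function of $\zeta$. By the Weierstrass theorem, it can be approximated uniformly on the sphere by homogeneous polynomials of degree $k_0-r$, for any large even $k_0$. This proves (2.8), with room to spare. The inequality persists for nearby $\theta$, and $[0,1]$ is compact. $\square$

The next theorem explains the assumptions. Recall that Majda's *uniform stability condition* reads
$$
|\Delta(\lambda,\xi)^{-1}|\le\frac{C}{|\lambda|+|\xi|}\qquad\text{for }\operatorname{Re}\lambda>0. \tag{2.9}
$$

**Theorem 2.1.** 1) *If the phases are ordered, then (2.7) holds.*

2) *If the phases are ordered and $\mathcal E_\xi$ takes a negative value, then $\det\Delta(\lambda,\xi)=0$ for some $\lambda$ with $\operatorname{Re}\lambda>0$.*

3) *If the eigenvalues of $\Gamma_\pm$ have constant multiplicities, for instance if the phases are isotropic, then (2.9) implies (1.11) and (2.7).*

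**Proof.** 1) Take an outgoing family with $\mathcal B=0$ and $\omega\neq0$. By (2.3), all $h^i$ vanish and $\sum Q_\pm(w^i_\pm)=0$. By Lemma 2.1, $\sum R_\pm(w^i_\pm)=0$ as well.

Each member satisfies $[w_z]=0$ and $[p]=0$. Suppose that $K_+\ge K_-$, the other case being symmetric, and put $b=[w_y]$. Expanding $L_-(w_+)$ around $w_-$ gives
$$
[R]=-\tfrac12(K_+-K_-)w_{+,x}:\bar w_{+,x}-\tfrac12A_-b\cdot\bar b.
$$
The sum of these quantities over the family is zero. So each member has $b=0$ and, by (1.12), $K_\pm w_x=0$.

If $V=0$, this gives $R=\frac12|w_t|^2$, whence $v^i(0)=0$. If $V\neq0$, it gives
$$
Q_++VR=-\tfrac12V|w_t-Vw_y|^2,
$$
whence $w_t=Vw_y$ for each member. Then $w_x=iv(0)\otimes(\xi,\omega/V)$, and $Kw_x=0$ forces $v(0)=0$ by (1.4). Lemma 2.1 concludes the proof.

2) We first show that the bound (2.9), for one $\xi\neq0$, implies $\Delta(0,\xi)>0$. For a fixed vector $b$, the function $\operatorname{Re}\big(\lambda\Delta(\lambda,\xi)^{-1}b\cdot\bar b\big)$ is bounded and harmonic in $\operatorname{Re}\lambda>0$. By (2.4) and (2.2), it is at least $-C_\xi|b|^2\operatorname{Re}\lambda$. The Phragmén-Lindelöf principle shows that it is non-negative. Dividing by real $\lambda\to0$ gives $\Delta(0,\xi)^{-1}\ge0$, as claimed.

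Now let the phases be ordered. On profiles with $h=0$, the form $\mathcal E_\xi$ dominates the form of the softer phase on the whole line, which is positive. If $\mathcal E_\xi$ takes a negative value, $\Delta(0,\xi)$ thus has signature $(m,1)$. It is invertible and not positive, so (2.9) fails for this $\xi$.

Take a sequence along which (2.9) fails, and normalize both the frequencies and the Cauchy data. In the limit we obtain a nonzero pair with $\mathcal B=0$. The limiting value of $\lambda$ is not zero, since $\Delta(0,\xi)$ is invertible. It is not purely imaginary, by part 1) and Lemma 2.1. So it has positive real part. The limiting wave vector is not zero, because $\mathcal E_0\ge0$ in (2.4). By homogeneity we have the required root.

3) Condition (1.11) was just derived from (2.9). Let $\zeta$ be real with $\omega\neq0$, and consider one side. In the coordinates $(v(0),p)$, the form $Q$ has signature $(m,m)$, and $G$ is symmetric with respect to it. On modes of polynomial growth, $Q$ is therefore the sum of its restrictions to the generalized eigenspaces of the real roots.

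Let $\kappa_0$ be a real root. By constant multiplicity, exactly one analytic eigenvalue $r(\kappa)$ of $P(\zeta,\kappa)$ vanishes at $\kappa_0$, say to order $l$. The corresponding profiles are
$$
v(y)=\operatorname{Res}_{\kappa_0}\frac{e^{i\kappa y}b(\kappa)}{r(\kappa)},\qquad b\text{ analytic},\quad Pb=rb.
$$
The matrix $G$ multiplies $b$ by $\kappa$. Cauchy's formula gives $Q=c\operatorname{Res}_{\kappa_0}b(\kappa)\cdot\overline{b(\bar\kappa)}/r(\kappa)$, with a real constant $c\neq0$.

For an outgoing family, let $2j$ be the order of vanishing of $\sum|b^i(\kappa)|^2$ at $\kappa_0$. Suppose that $2j<l-1$. Choose $q$ equal to $1+\mu(\kappa-\kappa_0)^{l-1-2j}$ to high order at $\kappa_0$, and vanishing to high order at the other roots. The sum in (2.6) is then a non-constant affine function of $\mu$, which is impossible. So $2j\ge l-1$, and equality is allowed only if it makes the residue contribute positively to $Q$.

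All outgoing families thus lie in one subspace on which $Q\ge0$. Its dimension is at most $m$. By Lemma 2.1, it coincides with any limit of the spaces of decaying modes, and it is parametrized by $v(0)$. Passing to the limit in (2.9) gives (2.7). $\square$

## 3. THE CURVED INTERFACE: ESTIMATES UNIFORM IN TIME

From now on $d\ge3$. Let $X^k$ be the space of functions $\psi\in L^{2d/(d-2)}(\mathbb R^d)$ which vanish for $t<-1$ and have finite norm
$$
\|\psi\|_k=\|\partial\psi\|_{H^k(\mathbb R^d)}.
$$
This norm includes integration over all times. We fix an integer $s\ge k_0+d+m+3$, and $k$ denotes either $s-1$ or $s$.

We assume $\|h\|_s\le\delta$, with $\delta$ small. By the Sobolev inequalities,
$$
\|h\|_{L^\infty}+\|\partial h\|_{L^\infty}+\|\partial^2h\|_{L^2_tL^\infty_{x'}}\le C\delta. \tag{3.1}
$$
Moreover, multiplication by $\partial h$ has norm $O(\delta)$ on $H^j$ for $0\le j\le s$, also on each half-space $\{t<T\}$. No constant below depends on $T$.

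We treat the side $+$; the other side follows by reflection. Consider the Dirichlet problem
$$
Pu=F\ \text{ in }\Omega_+,\qquad u^\Sigma=g,\qquad u=0\ \text{ for }t<-1, \tag{3.2}
$$
with $F$ supported in $-1\le t\le0$. Until the end of the proof of Theorem 3.1, we take $h$, $g$ and $F$ smooth and compactly supported. After flattening, (3.2) is a classical Dirichlet problem for a symmetric second order system with strongly elliptic spatial part. It has a smooth solution, compactly supported at each time. We put
$$
N_h(g,F)=(\partial_yu)^\Sigma,\qquad N_hg=N_h(g,0),\qquad Y=\big(\partial g,N_h(g,F)\big).
$$

**Lemma 3.1.** *One has*
$$
\sup_t\sum_{|\alpha|\le k}\|\partial^\alpha\partial u(t)\|_{L^2}+\|Y\|_{H^k}\le C\big(\|g\|_k+\|F\|_{H^{s+1}}\big). \tag{3.3}
$$
*For each homogeneous polynomial $q$ of degree $j\le k$,*
$$
\big\|(q(\partial)\partial u)^\Sigma-q(\partial_z,G(\partial_z))Y\big\|_{H^{k-j}}\le C\big(\delta\|Y\|_{H^k}+\|F\|_{H^{s+1}}\big). \tag{3.4}
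$$

**Proof.** As in (2.2), an extension across the interface and (1.4) give
$$
\int_{\Omega_+\cap\{t=T\}}E\ge c\|\partial u(T)\|^2_{L^2}-C\|g(T)\|^2_{\dot H^{1/2}}. \tag{3.5}
$$
The last norm is bounded by the $L^2$ norm of $\partial g$ over $\{t<T\}$, and also by its norm over $\{t>T\}$.

Let $M=\sup_{t\le T}\|\partial u(t)\|_{L^2}$. Let $D$ and $N$ be the $L^2$ norms of $\partial g$ and $(\partial u)^\Sigma$ over $\{t<T\}$. Note that $(\partial_zu)^\Sigma=\partial g-\partial h\,(\partial_yu)^\Sigma$. Integrating (1.8a) and (1.8b) over $\Omega_+$ gives respectively
$$
M^2\le C\big(DN+D^2+\delta N^2+M\|F\|_{L^1_tL^2}\big),
$$
$$
N^2\le C\big(D^2+\delta N^2+M^2+M\|F\|_{L^1_tL^2}\big).
$$
For small $\delta$ it follows that
$$
M+N\le C\big(D+\|F\|_{L^1_tL^2}\big). \tag{3.6}
$$

If $w$ solves (2.1), the chain rule gives
$$
(\partial_yw)^\Sigma=(I+G(\partial h))^{-1}G(\partial_z)w^\Sigma,\qquad(\partial_jw)^\Sigma=\partial_jw^\Sigma-\partial_jh\,(\partial_yw)^\Sigma.
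$$
A source adds only traces of $F$. Iterating these formulas proves (3.4), with the norms on $\Sigma$ taken over $\{t<T\}$.

Now apply (3.6) to $\partial_z^\alpha u$, $|\alpha|\le k$, which solves the same equation with source $\partial_z^\alpha F$. By (3.4) we get
$$
\|Y\|_{H^k(t<T)}\le C\big(\|g\|_k+\delta\|Y\|_{H^k(t<T)}+\|F\|_{H^{s+1}}\big).
$$
The middle term is absorbed. Finally, (3.6) applied to all the derivatives $\partial^\alpha u$ gives (3.3). $\square$

The next lemma compares different interfaces, at the price of a loss of derivatives.

**Lemma 3.2.** *If $\|h\|_s,\|\tilde h\|_s\le\delta$, then*
$$
\|N_h(g,F)-N_{\tilde h}(g,F)\|_{H^{s-1}}\le C\|h-\tilde h\|_{s-1}\big(\|g\|_s+\|F\|_{H^{s+1}}\big), \tag{3.7}
$$
$$
\|N_hg-N_0g\|_{L^2}\le C\delta\|g\|_k. \tag{3.8}
$$
*Moreover, the Fourier transform of $Y^0=(\partial g,N_0g)$ is outgoing at almost every real $\zeta$.*

**Proof.** Differentiate along the segment from $\tilde h$ to $h$, and put $\dot h=h-\tilde h$. The derivative of $u$ solves (3.2) with zero source and boundary value $-\dot h(\partial_yu)^\Sigma$. The derivative of $(\partial_yu)^\Sigma$ is therefore
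$$
-N_h\big(\dot h\,(\partial_yu)^\Sigma\big)+\dot h\,(\partial_y^2u)^\Sigma.
$$
Since $\|\dot h\|_{L^\infty}\le C\|\dot h\|_{s-1}$, Lemma 3.1 gives (3.7).

Let $u^0$ be the solution for the flat interface. Its Fourier-Laplace transform is a decaying mode for $\operatorname{Re}\lambda>0$. Letting $\operatorname{Re}\lambda\to0$ and using Lemma 2.1 proves the last assertion.

On the space of decaying modes, a unitary triangularization of $G$ gives $|e^{iyG(\zeta)}|\le C(1+|\zeta|y)^m$ for $y\ge0$. By Plancherel's theorem,
$$
\sup_{0\le y\le1}\|\partial_y\partial u^0(\cdot,y)\|_{L^2}\le C\|Y^0\|_{H^{m+1}}\le C\|g\|_k.
$$
Translate $u^0$ downwards by $\|h\|_{L^\infty}$, so that it solves the equation in all of $\Omega_+$. By (3.1), the trace of its gradient on $\Sigma$ differs from $Y^0$ by $O(\delta\|g\|_k)$ in $L^2$. Applying (3.6) to the difference between $u$ and this translate gives (3.8). $\square$

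At the highest order no loss is allowed. We prove instead that the traces on the curved interface are almost outgoing.

**Lemma 3.3.** *Let $F=0$. For each real homogeneous polynomial $q$ of degree $k$ and each growing projector $\Pi$,*
$$
\int Q_+\big(q(\zeta,G(\zeta))\hat Y(\zeta)\big)\,d\zeta\ge-C\delta\|g\|_k^2, \tag{3.9}
$$
$$
\int_{|\zeta|\ge1}|\zeta|^{2k}|\Pi(\zeta)\hat Y(\zeta)|^2d\zeta\le C\delta^2\|g\|_k^2. \tag{3.10}
$$

**Proof.** The function $\tilde u=q(\partial)u$ solves $P\tilde u=0$ exactly. Hence (1.8a) gives
$$
\int_{\Omega_+\cap\{t=T\}}E(\partial\tilde u)=\int_{t<T}\Big(Q_+\big((\partial\tilde u)^\Sigma\big)+O(\delta)\big|(\partial\tilde u)^\Sigma\big|^2\Big)dz.
$$
By Lemma 3.1, the gradient of $\tilde u^\Sigma$ lies in $L^2(\mathbb R^d)$. So (3.5) shows that the left side has a non-negative lower limit as $T\to\infty$. Now (3.9) follows from (3.3), (3.4) and Plancherel's theorem.

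To prove (3.10), fix $|\alpha|=k$ and put $Z(z,y)=(\partial_z^\alpha\partial u)(z,y+h(z))$. By (2.1),
$$
\partial_y\big((I+G(\partial h))Z\big)-\sum_j\partial_j(G_jZ)=0\qquad\text{for }y>0. \tag{3.11}
$$
We test this equation with a boundary layer adapted to the tangent plane of $\Sigma$. Let $\ell(\zeta)$ be a smooth row vector, compactly supported in the open cone where $\Pi$ is defined and in $\{|\zeta|>1\}$. For small $\sigma\in\mathbb R^d$ set
$$
\Phi_\sigma(z,y)=\int\ell(\zeta)\,\frac1{2\pi i}\oint_{|\zeta|\gamma}e^{-i\zeta\cdot z-i\kappa y}\big(\kappa(I+G(\sigma))-G(\zeta)\big)^{-1}d\kappa\,d\zeta.
$$
By Cauchy's theorem,
$$
\partial_y\Phi_\sigma\,(I+G(\sigma))-\sum_j\partial_j\Phi_\sigma\,G_j=0.
$$
The contour integral and its derivatives in $\sigma$ are $O(e^{-c|\zeta|y})$. Let $\Phi^*=\sup_\sigma|\partial_\sigma\Phi_\sigma|$. Plancherel's theorem in $z$ and the Sobolev inequality in $\sigma$ give
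$$
\|\Phi^*\|_{L^2(y>0)}+\|\Phi^*(\cdot,0)\|_{L^2}\le C\|\ell\|_{L^2}.
$$
Now multiply (3.11) by $\Phi_{\partial h(z)}(z,y)$ and integrate. The only terms left in the interior are those in which a derivative falls on $\partial h(z)$. They are bounded by
$$
C\,\|\partial^2h\|_{L^2_tL^\infty_{x'}}\,\|\Phi^*\|_{L^2}\,\sup_t\|Z(t)\|_{L^2}\le C\delta\|\ell\|_{L^2}\|g\|_k.
$$
In the boundary term we may replace $\partial h$ by $0$, with an error of the same size. What remains is $\int\ell(\zeta)\Pi(\zeta)\hat Z(\zeta,0)\,d\zeta$. By (3.4), $Z(\cdot,0)$ differs from $\partial_z^\alpha Y$ by $O(\delta\|g\|_k)$ in $L^2$. Taking the supremum over $\ell$ and summing over $\alpha$ gives (3.10). $\square$

Given $h$, we define a linear operator $\Delta_h$ as follows. For $\psi'=(g',h')$, solve the two Dirichlet problems in $\Omega_\pm$ with boundary values $g'\mp ah'/2$ and no source. Then $\Delta_h\psi'$ is the expression (1.9), evaluated on $\psi'$ and on the resulting pair $Y=(Y_+,Y_-)$. Here $h$ fixes the domain only.

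**Theorem 3.1.** *Assume (1.11) and (2.7). If $\delta$ is small enough, then*
$$
\|\psi'\|_k\le C\|\Delta_h\psi'\|_{H^k}. \tag{3.12}
$$
*For every $T\ge-1$, the operator $\Delta_h$ maps the elements of $X^k$ which vanish for $t<T$ onto the elements of $H^k$ which vanish for $t<T$.*

**Proof.** Put $\Delta_h^\theta=(1-\theta)\Delta_h+\theta(\partial_t+|D_{x'}|)$. The vector $\hat Y(\zeta)$ belongs to $\mathcal D(\zeta)$, and $\mathcal B^\theta\hat Y$ is the Fourier transform of $\Delta^\theta_h\psi'$.

First apply (2.8) to the flat traces $\hat Y^0(\zeta)$, which are outgoing by Lemma 3.2. The projector terms vanish and the flux terms have the right sign. Together with (3.8), this gives
$$
\|\psi'\|_0\le C\|\Delta_0^\theta\psi'\|_{L^2}\le C\|\Delta_h^\theta\psi'\|_{L^2}+C\delta\|\psi'\|_k. \tag{3.13}
$$

Next apply (2.8) to $\hat Y(\zeta)$, multiply by $|\zeta|^{2k}$ and integrate. The weight $|\zeta|^{2(k-k_0)}$ is a sum of squares of monomials, so the flux terms are controlled by (3.9). The projector terms are controlled by (3.10) for $|\zeta|\ge1$, and by (3.6) for $|\zeta|\le1$. We obtain
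$$
\|\psi'\|_k^2\le C\|\Delta_h^\theta\psi'\|_{H^k}^2+C\|\psi'\|_0^2+C\delta\|\psi'\|_k^2.
$$
With (3.13), this proves (3.12) for $\Delta_h^\theta$, uniformly in $\theta$. By density the estimate holds on $X^k$.

By (3.6), each $\Delta_h^\theta$ preserves the property of vanishing for $t<T$. The operator $\Delta_h^1=\partial_t+|D_{x'}|$ is an isomorphism between the two spaces in the statement. By the method of continuity, so is $\Delta_h^0=\Del_h$, that is, $\Delta_h$ itself. $\square$

**Remark 3.1.** Any $h$ in the ball $\|h\|_s\le\delta$ can be approximated by smooth compactly supported functions. By (3.7), the operators $N_h$, $\Delta_h$ and $\Delta_h^{-1}$ extend to this ball, and the estimates at order $s$ pass to weak limits. All three operators are *causal*: the output for $t<T$ depends only on the input and on $h$ for $t<T$. By (3.6), the extension of $N_h$ is still the trace of the unique solution of (3.2).

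## 4. GLOBAL EXISTENCE AND STABILITY

The initial data are $h(0)$ and $(u_\pm,\partial_tu_\pm)(0)$. As usual they must satisfy compatibility conditions. We call them *compatible of size $\varepsilon$* if they are the values at $t=0$ of functions $u^a_\pm$ and $h^a$ with the following properties.

- They are defined for $|t|<1$ and for all values of their space variables, and their $H^{s+2}$ norms are at most $\varepsilon$.
- They satisfy $P_\pm u^a_\pm=0$.
- At $t=0$, condition (1.2a) holds together with its time derivatives of order at most $s$. Conditions (1.2b) and (1.2c) hold together with those of order at most $s-1$.

For instance, take $h(0)=0$ and any data in $H^{s+2}\times H^{s+1}$ which vanish near the interface. They are compatible, with $h^a=0$, by the finite speed of propagation.

**Theorem 4.1.** *Let $d\ge3$. Consider a planar phase boundary satisfying (1.4), (1.5), (1.11) and (2.7). For every sufficiently large $s$ there are $\varepsilon_0>0$ and $C$ with the following property. Compatible data of size $\varepsilon\le\varepsilon_0$ generate a solution of (1.1), (1.2) for all $t\ge0$, and*
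$$
\sum_\pm\Big(\sup_{t\ge0}\sum_{|\alpha|\le s}\|\partial^\alpha\partial u_\pm(t)\|_{L^2}+\|(\partial u_\pm)^\Sigma\|_{H^s(t>0)}\Big)+\|\partial h\|_{H^s(t>0)}\le C\varepsilon. \tag{4.1}
$$
*This solution is unique among those for which these norms are finite on bounded time intervals. Moreover,*
$$
\sup_{x'}\big(|h|+|\partial h|+|(\partial u_\pm)^\Sigma|\big)(t,x')\to0\qquad\text{as }t\to\infty. \tag{4.2}
$$

**Proof.** Multiply $u^a_\pm$ and $h^a$ by a function of $t$ which equals $1$ near $t=0$ and is supported in $|t|<1$. Denote by $F_\pm$, $g_0$ and $b_0$ the resulting errors in (1.1), in (1.2a), and in (1.2b), (1.2c), all multiplied by $1_{t<0}$. By compatibility,
$$
\|F_\pm\|_{H^{s+1}}+\|g_0\|_{H^{s+1}}+\|b_0\|_{H^s}\le C\varepsilon.
$$

For $\psi=(g,h)$ with $\|\psi\|_s\le\delta$, solve (3.2) on both sides, with sources $F_\pm$ and boundary values $g\mp(ah-g_0)/2$. Let $\mathcal F[\psi]$ be the resulting value of
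$$
\big(-[S]n-\partial_t\chi[\partial_tU],\ \phi-f\big).
$$
We must solve $\mathcal F[\psi]=b_0$.

The expression $\mathcal F$ is a smooth function of $\partial\psi$, $\partial g_0$ and $(\partial_yu_\pm)^\Sigma$, and its linear part is (1.9) when $g_0=0$. So $\mathcal F[\psi]=\Delta_h\psi+\mathcal R[\psi]$, where $\mathcal R$ collects the terms linear in $(F_\pm,g_0)$ and the terms of order at least two. Since $H^s$ and $H^{s-1}$ are algebras, (3.3) and (3.7) give
$$
\|\mathcal R[\psi]\|_{H^s}\le C\big(\varepsilon+\|\psi\|_s^2\big),
$$
$$
\|\mathcal R[\psi]-\mathcal R[\tilde\psi]\|_{H^{s-1}}\le C(\varepsilon+\delta)\|\psi-\tilde\psi\|_{s-1}.
$$

Define
$$
\mathcal T\psi=\Delta_h^{-1}\big(b_0-\mathcal R[\psi]\big).
$$
By Theorem 3.1, $\mathcal T$ maps the ball of radius $\delta$ into the ball of radius $\delta/2$, provided that $\delta$ and then $\varepsilon_0$ are small. Furthermore,
$$
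\mathcal T\psi-\mathcal T\tilde\psi=\Delta_h^{-1}\Big(\mathcal R[\tilde\psi]-\mathcal R[\psi]+(\Delta_{\tilde h}-\Delta_h)\mathcal T\tilde\psi\Big).
$$
By (3.7) and Theorem 3.1 with $k=s-1$, the map $\mathcal T$ is a contraction for the norm $\|\cdot\|_{s-1}$. The ball is complete for this norm. The fixed point $\psi$ satisfies $\mathcal F[\psi]=b_0$ and $\|\psi\|_s\le C\varepsilon$. Then (3.3) gives (4.1).

The map $\mathcal T$ is causal. Suppose that an element $\tilde\psi$ of the ball satisfies $\mathcal F[\tilde\psi]=b_0$ for $t<T$. Then all the iterates $\mathcal T^j\tilde\psi$ agree with $\tilde\psi$ for $t<T$, and so does their limit $\psi$. Applied to the approximate solution, with $T=0$, this shows that the initial data are attained. For $t>0$ all the errors vanish, and we have a solution of (1.1), (1.2).

Consider another solution with the same data. Its time derivatives at $t=0$ are determined by (1.1) and (1.2a), so it can be continued to $t<0$ by the approximate solution. Call the result $\tilde\psi$, and suppose that $\tilde\psi=\psi$ for $t<T_0$.

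The norm of $\tilde\psi-\psi$ over $\{t<T_0+\eta\}$ tends to zero with $\eta$. For small $\eta$, the restriction of $\tilde\psi$ to this half-space thus has an extension in the ball. The previous paragraph gives $\tilde\psi=\psi$ for $t<T_0+\eta$, and (3.6) identifies the displacements. This proves uniqueness.

Finally, the functions in (4.2) are uniformly continuous and belong to $L^2(\mathbb R^d)$ or $L^{2d/(d-2)}(\mathbb R^d)$. They therefore tend to zero at infinity. $\square$

Combining Theorems 2.1 and 4.1, we arrive at the following conclusion.

**Theorem 4.2.** *Let $d\ge3$. Consider a subsonic planar phase boundary with $\phi'(V)>0$, between two linearly elastic phases.*

1) *Suppose that the phases are ordered; their anisotropy is arbitrary. If $\mathcal E_\xi$ is positive definite for all $\xi\ne0$, the boundary is globally stable in the sense of Theorem 4.1. If some $\mathcal E_\xi$ takes a negative value, the linearized problem has modes of wave vector $j\xi$ growing like $e^{cjt}$, with $c>0$, for every $j>0$.*

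2) *Suppose that the wave speeds have constant multiplicities; the phases need not be ordered. Then Majda's condition (2.9) implies global stability in the sense of Theorem 4.1.*

**Remark 4.1.** 1) Consider the material of [16] in $d$ dimensions. Here $m=1$ and $K_\pm=k_\pm I$, with $\{k_+,k_-\}=\{k_1,k_3\}$, $k_3<k_1$, and $S_\pm=k_\pm\nabla U$. Let $\tau$ be the tangential part of $\nabla U^*$, and put $r_\pm=\sqrt{k_\pm(k_\pm-V^2)}$. Minimizing (1.10) with $h=1$ gives
$$
\min2\mathcal E_\xi=\frac{a^2r_+r_-|\xi|^2-(k_1-k_3)^2(\tau\cdot\xi)^2}{(r_++r_-)|\xi|}.
$$
The boundary is thus globally stable if $(k_1-k_3)^2|\tau|^2<a^2r_+r_-$. The linearized problem is ill-posed under the opposite strict inequality. The one-dimensional boundaries of [16] have $\tau=0$. So all of them with $V^2<k_3$, and $\phi$ smooth near $V$ with $\phi'(V)>0$, are globally stable under multidimensional perturbations.

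2) In three-dimensional linear elasticity, a stress-free coherent interface at rest has $V=0$ and $B=0$. Then $\mathcal E_\xi$ is the strain energy, and (1.11) holds. By continuity of $\Delta(0,\xi)$ on the unit sphere, it also holds for all nearby planar boundaries. If one phase is stiffer than the other, all these boundaries are globally stable, whatever the crystal symmetry and the positive value of $\phi'(V)$.

**Remark 4.2.** 1) The assumption $d\ge3$ serves to bound $h$ by $\|h\|_k$ in Lemma 3.2 and to define the spaces $X^k$. The case $d=2$ is not covered.

2) The Sobolev index depends on the degree $k_0$ in Lemma 2.2, which we have not made explicit.

3) As in [16], the perturbation is small and no new phase is nucleated. Large data and changes of topology of the interface remain open in several dimensions.
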